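\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), itemsep=1ex}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\jac}{\mathfrak j}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sE}{\mathscr E}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sN}{\mathscr N}
\newcommand{\HH}{\mathrm H}
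\newcommand{\dd}{\mathrm d}
\newcommand{\lto}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\title[Tangent sheaves of finite projective dimension]{Tangent sheaves of finite projective dimension on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Herzog--Vasconcelos conjecture for rational threefold singularities whose tangent cone has a generically reduced component: if the tangent sheaf has finite projective dimension, then the singularity is smooth.
The same holds for total spaces of locally stable families of surfaces over a curve.
Without any assumption on the singularities, we prove the conjecture for threefolds whose sheaf of reflexive $1$-forms has finite projective dimension.
\end{abstract}

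\maketitle

\section{Introduction}

Let $X$ be a complex algebraic variety with tangent sheaf $\sT_X$.
The Herzog--Vasconcelos conjecture predicts that $\sT_X$ is locally free as soon as its stalks have finite projective dimension, see~\cite{MS19} and~\cite[Sec.~5]{HM22}.
It is the homological companion of the Lipman--Zariski problem, which asks whether local freeness of $\sT_X$ implies smoothness.
The answer to the latter is positive for local complete intersections~\cite{Kal11}, for klt and log canonical spaces~\cite{GKKP11, Dru14, GK14} and for certain surface singularities of low genus~\cite{Gra21}, while a recent preprint~\cite{OAI26} presents a singular surface with free tangent sheaf.

None of these results decides the Herzog--Vasconcelos conjecture.
It holds trivially at points of depth at most two, so \emph{the first case to consider is that of threefolds.}
Depth three is listed as a critical open case in~\cite[Sec.~5]{HM22}.
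The criteria known to us impose conditions on the maximally differential ideal~\cite{MS19}, or depth and vanishing conditions on the module of differentials and related modules~\cite{HM22, DHM24}.
Here we consider the conjecture for rational singularities.

\begin{thm}[Rational threefold singularities] \label{main}
Let $(X,0)$ be a three-dimensional rational singularity.
Assume that one of the following holds.
\begin{enumerate}
\item \label{mult} The multiplicity of $(X,0)$ is at most four.
\item \label{red} The tangent cone of $(X,0)$ is generically reduced along at least one of its components.
\item \label{five} The minimal number of generators of $\sT_{X,0}$ is different from five.
\end{enumerate}
If $\sT_{X,0}$ has finite projective dimension, then $(X,0)$ is smooth.
\end{thm}

\begin{rem}
This falls short of the full conjecture, even in dimension three.
Among rational threefold singularities, one case is left open: the multiplicity is at least five, the tangent cone is nowhere reduced, and there is a minimal resolution $0 \to \sO^{\oplus 2} \to \sO^{\oplus 5} \to \sT_{X,0} \to 0$.
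Singularities with the first two of these properties do exist, see Example~\ref{ribbon}.
\end{rem}

Case~\ref{mult} is deduced from the following statement, in which the singularities are arbitrary.
We write $\Omega_X^{[1]}$ for the dual of $\sT_X$.

\begin{thm}[Vector fields and $1$-forms] \label{both}
Let $X$ be a three-dimensional variety and $0 \in X$ a point.
If both $\sT_{X,0}$ and $\Omega^{[1]}_{X,0}$ have finite projective dimension, then $\sT_{X,0}$ is free.
\end{thm}

\begin{rem}
In multiplicity at least five, the singularity is not a complete intersection, and the proof has two parts.
We first show that Hamiltonian vector fields are never minimal generators of $\sT_{X,0}$, which bounds the number of relations.
A single relation is then excluded by extending its class in $\HH^1(X_{\mathrm{reg}}, \Omega^1)$ to a resolution.
For this we adapt the injectivity theorem of Steenbrink and van Straten for the exterior derivative~\cite[Cor.~1.4]{SvS85}, which Graf~\cite{Gra21} applied to free tangent sheaves on surfaces.
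Both theorems fail in positive characteristic, see Example~\ref{charp}.
\end{rem}

\subsection*{Corollaries}

The case left open in Theorem~\ref{main} cannot occur on the total spaces that appear in the moduli theory of surfaces.
Recall that a flat morphism from a normal variety $X$ to a smooth curve is \emph{locally stable} if $(X, X_c)$ is log canonical for every fibre $X_c$.

\begin{cor}[Families of surfaces] \label{stable}
Let $X$ be a normal threefold and $0 \in S \subset X$ an effective Cartier divisor such that $(X,S)$ is log canonical.
If $\sT_{X,0}$ has finite projective dimension, then $(X,0)$ is smooth.
In particular, the Herzog--Vasconcelos conjecture holds for the total space of every locally stable family of surfaces over a curve.
\end{cor}

There is also a consequence in which projective dimension is not mentioned.
The Lipman--Zariski theorem for canonical threefolds is the same statement with ``three'' in place of ``four''.

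\begin{cor}[Four vector fields] \label{four}
Let $(X,0)$ be a canonical Gorenstein threefold singularity.
If $\sT_{X,0}$ can be generated by four elements, then $(X,0)$ is smooth.
\end{cor}

\section{Notation and basic facts}

Varieties are reduced, irreducible and defined over $\C$.
A singularity $(X,0)$ is a variety with a closed point, and we shrink $X$ around $0$ whenever convenient.
We write $(R,\m)$ for the local ring and $T = \sT_{X,0} = \operatorname{Der}_\C(R)$.
The integral closure of an ideal $I$ is $\overline I$, and the discrepancy of a divisor $F$ over $X$ is $a(F,X)$.
Rational Gorenstein singularities are canonical, and klt singularities are rational~\cite[Cor.~5.24, Thm.~5.22]{KM98}.

By a \emph{log resolution} of an isolated singularity we mean a projective birational morphism $f \colon Y \to X$ from a smooth variety which is an isomorphism over $X \setminus \{0\}$ and for which $E = f^{-1}(0)_{\mathrm{red}}$ is a simple normal crossing divisor.

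\begin{fct}[Free tangent sheaves] \label{lz}
A variety with locally free tangent sheaf is normal~\cite[Thm.~3]{Lip65}.
If in addition it is log canonical, then it is smooth~\cite[Thm.~1.1]{Dru14}, \cite[Cor.~1.3]{GK14}.
\end{fct}

\begin{fct}[Lifting vector fields, {\cite[Cor.~4.7]{GKK10}}] \label{lift}
A normal isolated singularity has a log resolution $f \colon Y \to X$ with $f_* \sT_Y(-\log E) = \sT_X$.
\end{fct}

\begin{fct}[Brian\c con--Skoda theorem, {\cite[Thm.~2.1]{LT81}}] \label{bs}
If $(X,0)$ is a three-dimensional rational singularity, then $\overline{I^3} \subset I$ for every ideal $I \subset R$.
\end{fct}

\begin{lem}[Shape of a counterexample] \label{shape}
Assume that $\dim X = 3$ and that $T$ has finite projective dimension but is not free.
Then $R$ is normal and Gorenstein, $T$ is free on the punctured spectrum, and there is an exact sequence
\begin{equation} \label{res}
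0 \lto R^{\oplus r} \overset{\phi}{\lto} R^{\oplus (r+3)} \overset{p}{\lto} T \lto 0,
\end{equation}
where $r \ge 1$ and all entries of $\phi$ lie in $\m$.
\end{lem}

\begin{proof}
Being a dual, $T$ satisfies $\depth T_{\mathfrak p} \ge \min \{ 2, \depth R_{\mathfrak p} \}$ for all primes $\mathfrak p$.
By the Auslander--Buchsbaum formula, $T_{\mathfrak p}$ is free whenever $\depth R_{\mathfrak p} \le 2$, in particular for $\mathfrak p \ne \m$.
It also follows that $\depth R = 3$ and that $T$ has projective dimension one.
Thus $R$ is Cohen--Macaulay.
It is normal on the punctured spectrum by Fact~\ref{lz}, hence normal.
Taking determinants in~\eqref{res} on the smooth locus shows that the canonical module is free.
\end{proof}

\begin{dfn}[Hamiltonian vector fields]
Let $R$ be normal and Gorenstein of dimension three, and fix a generator $\sigma$ of $\omega_{X,0}$.
For $x,y,z \in R$, define $\{x,y,z\} \in R$ and $H_{x,y} \in T$ by
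\[ \dd x \wedge \dd y \wedge \dd z = \{x,y,z\} \cdot \sigma, \qquad H_{x,y} = \{x,y,-\}. \]
We denote by $\jac \subset R$ the ideal generated by all $\{x,y,z\}$.
\end{dfn}

\begin{lem}[Two identities] \label{identities}
In the situation of Lemma~\ref{shape}, let $x,y,z \in R$ be such that $\Delta = \{x,y,z\} \ne 0$.
Then for all $v \in T$,
\begin{equation} \label{cramer}
\Delta \cdot v = v(x) H_{y,z} + v(y) H_{z,x} + v(z) H_{x,y}.
\end{equation}
If $h_1, h_2, h_3 \in R^{\oplus(r+3)}$ are lifts of $H_{y,z}, H_{z,x}, H_{x,y}$, then
\begin{equation} \label{det}
\det (h_1, h_2, h_3, \phi) = \text{\textup{(unit)}} \cdot \Delta^2.
\end{equation}
\end{lem}

\begin{proof}
At a general point of $X$, the functions $x,y,z$ are coordinates and the three Hamiltonian vector fields are $\Delta \partial_x$, $\Delta \partial_y$ and $\Delta \partial_z$.
This gives~\eqref{cramer}, and also $\sigma(H_{y,z}, H_{z,x}, H_{x,y}) = \Delta^2$.
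On the smooth locus, \eqref{res} is a sequence of vector bundles, so $\det(-,-,-,\phi)$ descends to a nowhere vanishing $3$-form.
By normality, this form is a unit times $\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{both}}

The idea of computing a multiplicity as the trace of a power of the Atiyah class goes back to Ang\'eniol and Lejeune-Jalabert~\cite{ALJ89}.
We combine it with the following result of Kurano and Roberts.

\begin{thm}[Positivity of Dutta multiplicity, {\cite[Thm.~1.2]{KR00}}] \label{dutta}
Let $F_\bullet$ be a complex of finite free $R$-modules of length $n = \dim R$ whose homology is nonzero and of finite length.
Then the localized Chern character $\ch_n(F_\bullet) \cap [\operatorname{Spec} R] \in \Q$ is positive. \qed
\end{thm}

\begin{prp}[Modules killed by Jacobians] \label{trace}
Let $R$ be normal and Gorenstein of dimension three, and let $M$ be an $R$-module of finite length and finite projective dimension.
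If $\jac M = 0$, then $M = 0$.
\end{prp}

\begin{proof}
We may assume that $X$ is normal and projective, and we regard $M$ as a perfect complex on $X$ supported at $0$.
Let $\Omega_X^3$ be the sheaf of K\"ahler $3$-forms.
The third power of the Atiyah class of $M$ lies in $\Ext^3(M, M \otimes^{\mathrm L} \Omega_X^3)$.
Up to a nonzero constant, its trace is the Chern character
\[ \gamma = \ch_3(M) \in \HH^3(X, \Omega_X^3), \]
which is compatible with pullback.
See~\cite[Ch.~V]{Ill71} or~\cite[Secs.~3--4]{BF03}.

The complex $\mathrm{RHom}(M,R)$ is concentrated in degree three.
Hence for every coherent sheaf $\sN$ we have, functorially in $\sN$,
\[ \Ext^3(M, M \otimes^{\mathrm L} \sN) = \Ext^3_R(M,R) \otimes_R M \otimes_R \sN_0. \]
At $0$, the natural map $\Omega_X^3 \to \omega_X$ has image $\jac \sigma$.
Since $\jac M = 0$, it induces the zero map on these groups.
Consequently, $\gamma$ maps to zero in $\HH^3(X, \omega_X)$.

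Let $f \colon Y \to X$ be a resolution of singularities.
There is a factorization $\Omega_X^3 \to f_* \omega_Y \subset \omega_X$, and the support of $\omega_X / f_* \omega_Y$ has dimension at most one.
So $\HH^3(X, f_* \omega_Y) \to \HH^3(X, \omega_X)$ is injective, and we obtain $f^* \gamma = 0$ in $\HH^3(Y, \omega_Y)$.
In other words, $\int_Y \ch_3(\mathrm L f^* M) = 0$.
By the projection formula, this number is the localized Chern character of the minimal free resolution of $M$, which has length at most three.
Theorem~\ref{dutta} now shows that $M = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{both}]
Suppose that $T$ is not free.
Dualizing~\eqref{res} gives
\[ 0 \lto \Omega^{[1]}_{X,0} \lto R^{\oplus(r+3)} \lto R^{\oplus r} \lto M \lto 0, \]
where $M = \Ext^1_R(T,R)$ is nonzero and of finite length.
By assumption, $M$ has finite projective dimension.
Equation~\eqref{cramer} says that multiplication by $\{x,y,z\}$ on $T$ factors through $R^{\oplus 3}$.
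Therefore $\jac M = 0$, in contradiction to Proposition~\ref{trace}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with the extension theorem mentioned in the introduction.
The form $\alpha$ below need not be closed.
To treat it as a term of lower order, we measure poles by means of a plt blowup.

\begin{prp}[Extension of cohomology classes] \label{ext}
Let $(X,0)$ be an isolated canonical Gorenstein threefold singularity, with $X$ affine and $U = X \setminus \{0\}$ smooth.
Let $\alpha \in \HH^0(U, \Omega_U^1)$ and $\eta \in \HH^1(U, \Omega_U^1)$ satisfy
\[ \dd \eta + \alpha \wedge \eta = 0 \quad \text{in } \HH^1(U, \Omega_U^2). \]
Then for every log resolution $f \colon Y \to X$, the class $\eta$ is the restriction of a class in $\HH^1 \big( Y, \Omega_Y^1(\log E) \big)$.
\end{prp}

\begin{proof}
By~\cite[Thm.~31.1]{MP19}, the group $\HH^1(Y, \Omega_Y^1(\log E))$ does not depend on the log resolution, so we may choose one.
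By~\cite[Lemma~1]{Xu14}, there is a projective birational morphism $\pi \colon X' \to X$, isomorphic over $U$, such that $S = \pi^{-1}(0)_{\mathrm{red}}$ is a prime divisor, $(X',S)$ is plt and $-S$ is $\Q$-Cartier and $\pi$-ample.
Take $f$ of the form $\pi \circ g$ with $g \colon Y \to X'$, and put $A = g^* S$.
This is an effective $\Q$-divisor with support $E$, and $-A$ is $f$-nef.

\begin{clm} \label{van}
For every rational number $b > 0$, we have $R^2 f_* \sO_Y(\lfloor -bA \rfloor) = 0$.
\end{clm}

\begin{proof}
Choose $N > 0$ with $Nb \in \Z$.
Locally on $X'$, write $kS = \operatorname{div}(s)$ with $k > 0$.
Let $W \to X'$ and $\widetilde W \to Y$ be the normalized cyclic covers defined by $w^{kN} = s$.
The divisor $K_W$ is the pullback of $K_{X'} + (1 - 1/N)S$, so $W$ is klt, while $\widetilde W$ has quotient singularities.
As both have rational singularities, $\sO_{\widetilde W}$ has no higher direct images on $W$.
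The pushforward of $\sO_{\widetilde W}$ to $Y$ is
\[ \bigoplus_{j=0}^{kN-1} \sO_Y \big( \lfloor jA/N \rfloor \big) \cdot w^j. \]
Because $kA$ is principal, one of the summands is isomorphic to $\sO_Y(\lfloor -bA \rfloor)$.
It follows that
\[ \mathrm R g_* \sO_Y(\lfloor -bA \rfloor) = \sO_{X'}(-\lceil b \rceil S). \]
Over $X$, the divisor $-\lceil b \rceil S - K_{X'}$ is numerically equivalent to $(\lceil b \rceil + a(S,X)) \cdot (-S)$, which is ample.
We conclude by Kawamata--Viehweg vanishing on the klt variety $X'$, see~\cite[Thm.~1-2-5]{KMM87}.
\end{proof}

The group $\HH^1(U, \Omega_U^1)$ is the direct limit of the groups $\HH^1 \big( Y, \Omega_Y^1(\log E)(\lfloor cA \rfloor) \big)$.
Let $c \ge 0$ be the smallest number for which $\eta$ comes from the latter group, and suppose that $c > 0$.
Choose a rational number $0 < b < c$ so close to $c$ that $bA$ has no integral coefficient along $E$ and that $D = \lfloor bA \rfloor$ satisfies $\lfloor cA \rfloor - E \le D$.
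Set
\[ \sQ^i = \Omega_Y^i(*E) \big/ \Omega_Y^i(\log E)(D). \]

\begin{clm} \label{inj}
The map $\dd \colon \HH^1(Y, \sQ^1) \to \HH^1(Y, \sQ^2)$ is injective.
\end{clm}

\begin{proof}
The complex $0 \to \sQ^0 \to \sQ^1 \to \sQ^2 \to \sQ^3 \to 0$ is exact.
To see this, filter it by enlarging $D \ge 0$ by one component $\{ t = 0 \}$ of $E$ at a time.
On each graded piece, the Lie derivative along $t \partial_t$ is multiplication by a nonzero integer, and it is null-homotopic by Cartan's formula.

Splitting the complex into two short exact sequences, we see that it suffices to show $\HH^1(\sQ^0) = \HH^0(\sQ^3) = 0$.
These groups are $\HH^2_E(Y, \sO_Y(D))$ and $\HH^1_E(Y, \omega_Y(E + D))$.
By formal duality~\cite[Thm.~A.1]{GKK10}, they are dual to the stalks at $0$ of
\[ R^1 f_* \omega_Y(\lceil -bA \rceil) \qquad \text{and} \qquad R^2 f_* \sO_Y(-E-D), \]
respectively.
The first sheaf is zero by Kawamata--Viehweg vanishing.
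The second one is zero by Claim~\ref{van}, since $-E-D = \lfloor -bA \rfloor$.
\end{proof}

The form $\alpha$ extends to a regular form on $Y$ by~\cite[Thm.~1.3]{SvS85}.
Since the singularity is rational, $\Omega_E^1 / \text{torsion}$ has no global sections~\cite[Lemma~1.2]{Nam01}.
Therefore $\alpha \in \HH^0 \big( Y, \Omega_Y^1(\log E)(-E) \big)$.
As $\lfloor cA \rfloor - E \le D$, the class $\dd\eta = -\alpha \wedge \eta$ comes from $\HH^1 \big( Y, \Omega_Y^2(\log E)(D) \big)$, and so it maps to zero in $\HH^1(\sQ^2)$.
By Claim~\ref{inj}, the class $\eta$ maps to zero in $\HH^1(\sQ^1)$.
This contradicts the minimality of $c$.
Hence $c = 0$, as required.
\end{proof}

We now turn to Theorem~\ref{main} itself.
Let $(X,0)$ be a rational threefold singularity such that $T$ has finite projective dimension.
If $T$ is free, then $(X,0)$ is Gorenstein, hence canonical, hence smooth by Fact~\ref{lz}.
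\emph{For the rest of this section, we assume that $T$ is not free.}
By Lemma~\ref{shape} and Fact~\ref{lz}, the singularity is then Gorenstein, canonical and isolated, and we have the resolution~\eqref{res}.
We will show that none of the conditions~\ref{mult}--\ref{five} holds.

\subsection*{Step 1: The tangent cone}

Let $e$ be the multiplicity of $R$, and let $G = \operatorname{gr}_\m R$.

\begin{clm} \label{cone}
We have $e \ge 5$.
The ring $G$ is Gorenstein with $h$-vector $(1, e-2, 1)$.
Its ideal is generated by quadrics, and their syzygies are generated by linear ones.
\end{clm}

\begin{proof}
If $R$ were a complete intersection, then $\Omega^1_{X,0}$ would have projective dimension at most one.
Being of depth at least two and free on the punctured spectrum, it would be reflexive.
Theorem~\ref{both} rules this out.
Gorenstein rings of embedding codimension at most two are complete intersections, so $R$ has embedding codimension $c \ge 3$.

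Let $J$ be a minimal reduction of $\m$.
By Fact~\ref{bs}, we have $\m^3 \subset J$.
Thus the Gorenstein ring $R/J$ has Hilbert function $(1,c,1)$, and $e = c + 2 \ge 5$.
A Gorenstein local ring of embedding codimension $e - 2$ has Gorenstein associated graded ring~\cite[Thm.~3.4]{Sal80}.
The minimal graded resolution of $G$ over the polynomial ring is therefore self-dual of length $c$, with last term generated in degree $c + 2$.
For $0 < i < c$, the generators of the $i$-th term have degree at least $i + 1$, and by duality at most $i + 1$.
This applies to $i = 1, 2$.
\end{proof}

Choose minimal generators $t_1, \dots, t_N$ of $\m$ and write
\[ \widehat R = \C[[t_1, \dots, t_N]] / (F_1, \dots, F_q), \]
where the initial forms $Q_j$ of the $F_j$ are a basis of the quadrics defining $G$.
As the $Q_j$ generate the initial ideal, every linear syzygy $\sum \ell_j Q_j = 0$ lifts to a relation
\begin{equation} \label{syz}
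\sum_j (\ell_j + g_j) F_j = 0, \qquad g_j \in (t_1, \dots, t_N)^2.
\end{equation}

\begin{clm} \label{const}
If $c_1, \dots, c_q \in \C$ satisfy $\sum c_j \ell_j = 0$ for every linear syzygy $(\ell_j)$, then all $c_j$ are zero.
\end{clm}

\begin{proof}
By Claim~\ref{cone}, the vector $(c_j)$ is orthogonal to all syzygies, including the Koszul ones.
So $c_j Q_i = c_i Q_j$ for all $i,j$.
But the $Q_j$ are linearly independent and $q \ge 2$.
\end{proof}

Let $V \subset (\m/\m^2)^*$ be the vertex of the tangent cone, that is, the space of tangent vectors $\xi$ such that $\partial_\xi Q_j = 0$ for all $j$.

\begin{clm} \label{vertex}
We have $\dim V \le 1$.
\end{clm}

\begin{proof}
Otherwise, after a linear change of coordinates, the $Q_j$ do not involve $y = t_{N-1}$ and $z = t_N$.
Write $t = (t_1, \dots, t_{N-2})$.
The linear syzygies also involve only $t$, by linear independence of the $Q_j$.
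Let $C_j(y,z)$ be the cubic part of $F_j(0,y,z)$.
The terms of~\eqref{syz} which have degree four and are linear in $t$ give $\sum \ell_j C_j = 0$.
Claim~\ref{const}, applied to each coefficient, shows that $C_j = 0$.
So if we give weight two to the variables $t$ and weight one to $y$ and $z$, then every monomial of $F_j$ has weight at least four.

The ring $\C[t]/(Q_1, \dots, Q_q)$ is one-dimensional.
Choose a linear form $x$ in $t$ which is a parameter for it, and set $\q = (x, y^2, z^2) \subset R$.
We check that $t_1, \dots, t_{N-2} \in \overline{\q}$ by the valuative criterion.
Suppose that along some formal arc through $0$ we have
\[ \mu = \min_{i \le N-2} \ord t_i < \ord \q. \]
Then $y$ and $z$ have order $> \mu/2$, so every monomial of $F_j - Q_j$ has order $> 2\mu$.
The coefficients of order $\mu$ of the $t_i$ thus form a nonzero common zero of $x$ and the $Q_j$.
This is impossible by the choice of $x$.

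The elements $x,y,z$ form a regular sequence on $G$.
Hence $R/(x,y,z)$ has Hilbert function $(1, e-2, 1)$, and there are $i,k \le N-2$ with $t_i t_k \notin (x,y,z)$.
On the other hand $yz \in \overline{\q}$, so Fact~\ref{bs} gives $t_i t_k \, yz \in \overline{\q^3} \subset \q$.
This means that $t_i t_k \in (\q : yz) = (x,y,z)$, a contradiction.
\end{proof}

\subsection*{Step 2: Bounding the number of relations}

The next argument is an elementary relative of Briggs' use of maps to modules of finite projective dimension~\cite{Bri22}.

\begin{clm} \label{ham}
For all $x,y \in R$, we have $H_{x,y} \in \m T$.
\end{clm}

\begin{proof}
Let $\lambda \colon T \to R/\m = \C$ be $R$-linear.
We first show that for every derivation $\delta \colon R \to T$, the tangent vector $\lambda \circ \delta$ lies in $V$.
Choose lifts $n_i \in R^{\oplus(r+3)}$ of the $\delta(t_i)$.
By the chain rule and~\eqref{res}, there are $m_j \in \widehat R^{\oplus r}$ with
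\begin{equation} \label{chain}
\sum_i \frac{\partial F_j}{\partial t_i} \, n_i = \phi(m_j).
\end{equation}
Differentiating~\eqref{syz} and using that $\phi$ is injective, we get $\sum_j (\ell_j + g_j) m_j = 0$.
Modulo $\m^2$, this reads $\sum_j \ell_j \, m_j(0) = 0$.
By Claim~\ref{const}, all $m_j(0)$ vanish.
Since $\phi$ has entries in $\m$, the right-hand side of~\eqref{chain} is zero modulo $\m^2$.
Hence $\sum_i (\partial Q_j / \partial t_i) \, n_i(0) = 0$, and applying $\lambda \circ p$ gives $\lambda \circ \delta \in V$.

The map $(x,y) \mapsto \lambda(H_{x,y})$ is an alternating biderivation, so it defines an alternating form on $\m/\m^2$.
Applying the above to $\delta = H_{x,-}$, we see that the associated map $\m/\m^2 \to (\m/\m^2)^*$ has image in $V$.
Its rank is even, and at most one by Claim~\ref{vertex}.
So $\lambda(H_{x,y}) = 0$ for every $\lambda$.
\end{proof}

\begin{clm} \label{ineq}
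Let $F$ be an exceptional prime divisor on the normalized blowup of $\m$, and let $m = \ord_F(\m)$.
Then
\[ (3 - r) \cdot m \ge 2 \big( a(F,X) + 1 \big) \ge 2. \]
In particular, $r \le 2$.
\end{clm}

\begin{proof}
Let $(x,y,z)$ be a minimal reduction of $\m$ and $\Delta = \{x,y,z\}$.
The morphism $(x:y:z) \colon F \to \mathbb P^2$ is finite.
So at a general point of $F$, the function $x$ vanishes to order $m$, while $y/x$ and $z/x$ restrict to coordinates on $F$.
Thus
\[ \dd x \wedge \dd y \wedge \dd z = x^2 \, \dd x \wedge \dd(y/x) \wedge \dd(z/x) \]
vanishes to order exactly $3m - 1$, and $\ord_F \Delta = 3m - 1 - a(F,X)$.
By Claim~\ref{ham}, all entries of the matrix in~\eqref{det} lie in $\m$.
Therefore $\Delta^2 \in \m^{r+3}$ and $2 \ord_F \Delta \ge (r+3)m$.
This is the first inequality.
The second one holds because $X$ is canonical.
\end{proof}

\subsection*{Step 3: The case of one relation}

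\begin{clm} \label{one}
We have $r \ne 1$.
\end{clm}

\begin{proof}
Suppose that $r = 1$.
After shrinking, $X$ is affine, $U = X \setminus \{0\}$ is smooth and~\eqref{res} comes from an exact sequence
\begin{equation} \label{koszul}
0 \lto \sO_X \overset{\phi}{\lto} \sO_X^{\oplus 4} \overset{p}{\lto} \sT_X \lto 0.
\end{equation}
Write $\phi = \sum \phi_i e_i$ in the standard basis and $v_i = p(e_i)$.
The open sets $U_j = \{ \phi_j \ne 0 \}$ cover $U$.
On $U_j$, the linear form $\tau_j = e_j^* / \phi_j$ satisfies $\tau_j(\phi) = 1$.
The differences $\tau_k - \tau_j$ descend to $1$-forms $\eta_{jk}$, which represent the extension class $\eta \in \HH^1(U, \Omega_U^1)$ of~\eqref{koszul}.

As in the theory of singular foliations~\cite{LLS20}, we lift the Lie bracket to $\sO_X^{\oplus 4}$.
Choose lifts $c_{ij} = -c_{ji}$ of the $[v_i, v_j]$ and set
\[ [g e_i, h e_j] = gh \, c_{ij} + g \, v_i(h) \, e_j - h \, v_j(g) \, e_i. \]
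This bracket is alternating and compatible with $p$.
The Jacobi identity will not be needed.
For a section $u$ of $\sO_X^{\oplus 4}$, the bracket $[u, \phi]$ lies in $\ker p$, so $[u, \phi] = \lambda(u) \phi$ for some function $\lambda(u)$.
Since $p(\phi) = 0$, the map $\lambda$ is $\sO_X$-linear.
Moreover $\lambda(\phi) = 0$, because $[\phi, \phi] = 0$.
Hence $\lambda = \alpha \circ p$ for a reflexive $1$-form $\alpha$ on $X$.

On $U_j$, consider the alternating $\sO_X$-bilinear form
\[ \beta_j(u,u') = p(u) \big( \tau_j(u') \big) - p(u') \big( \tau_j(u) \big) - \tau_j \big( [u,u'] \big) + (\lambda \wedge \tau_j)(u,u'). \]
We have $\beta_j(u, \phi) = -\lambda(u) + \lambda(u) = 0$, so $\beta_j$ descends to a $2$-form on $U_j$.
The usual formula for the exterior derivative gives $\beta_k - \beta_j = \dd \eta_{jk} + \alpha \wedge \eta_{jk}$.
That is, $\dd\eta + \alpha \wedge \eta = 0$ in $\HH^1(U, \Omega_U^2)$.

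Let $f \colon Y \to X$ be as in Fact~\ref{lift}.
By Proposition~\ref{ext}, the restriction of~\eqref{koszul} to $U$ extends to a sequence of vector bundles
\[ 0 \lto \sO_Y \overset{s}{\lto} \sE \lto \sT_Y(-\log E) \lto 0. \]
Since $R^1 f_* \sO_Y = 0$, its pushforward $0 \to \sO_X \to f_* \sE \to \sT_X \to 0$ is exact.
Restriction to $U$ defines a map $f_* \sE \to \sO_X^{\oplus 4}$, which is an isomorphism by the five lemma.
So the $e_i$ extend to sections $\widetilde e_i$ of $\sE$, and the equation $s = \sum (f^* \phi_i) \, \widetilde e_i$ holds on $U$, hence on $Y$.
Its left-hand side vanishes nowhere, while its right-hand side vanishes along $E$.
This is a contradiction.
\end{proof}

\subsection*{Step 4: Conclusion}

By Claim~\ref{cone}, condition~\ref{mult} fails.
By Claims~\ref{ineq} and~\ref{one}, we have $r = 2$.
So $T$ is minimally generated by five elements, and~\ref{five} fails.
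Finally, suppose that the tangent cone is generically reduced along some component.
At the generic point of the corresponding component $F$ of the exceptional divisor, the blowup of $\m$ is then regular and $\ord_F(\m) = 1$.
This contradicts Claim~\ref{ineq} with $r = 2$.
Thus~\ref{red} fails as well, and Theorem~\ref{main} is proved. \qed

\section{Proof of Corollaries~\ref{stable} and~\ref{four}}

\subsection*{Proof of Corollary~\ref{stable}}

The variety $X$ is log canonical, so by Fact~\ref{lz} it suffices to show that $T$ is free.
If it is not, then $(X,0)$ is an isolated Gorenstein singularity by Lemma~\ref{shape} and Fact~\ref{lz}.
As $(X,S)$ is log canonical, every divisor $F$ with centre $0$ satisfies
\[ a(F,X) + 1 \ge \ord_F(S) \ge \ord_F(\m) > 0. \]
In particular, $(X,0)$ is klt and hence rational, so the results of the previous section apply.
They give $r = 2$, and by Claim~\ref{ineq} there is a divisor $F$ with $\ord_F(\m) \ge 2(a(F,X) + 1)$.
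This contradicts the displayed inequality. \qed

\subsection*{Proof of Corollary~\ref{four}}

The kernel of a surjection $R^{\oplus 4} \to T$ is reflexive of rank one.
Taking determinants on the smooth locus identifies it with the canonical module, which is free.
So $T$ has finite projective dimension, and we conclude by~\ref{five}. \qed

\section{Two examples of threefold singularities}

\begin{exm} \label{ribbon}
There are rational Gorenstein singularities which satisfy neither~\ref{mult} nor~\ref{red}.
Let $g(x_1,x_2,x_3)$ define a smooth plane quartic and let $W = \{ w^2 = g \} \subset \C^4$.
This is the anticanonical cone over a del Pezzo surface of degree two, so it is canonical.
The involution $(x,w) \mapsto (-x,-w)$ acts freely outside the origin and preserves $\dd x_1 \wedge \dd x_2 \wedge \dd x_3 / w$.
Hence the quotient $X$ has an isolated rational Gorenstein singularity.

Its maximal ideal is minimally generated by the nine elements $x_i x_j$ and $x_i w$, so its multiplicity is eight.
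Since $(x_i w)^2 = x_i^2 g \in \m^3$, the $x_i w$ give nonzero nilpotent elements of $G$, and the reduced tangent cone is the cone over the Veronese surface.
Being irreducible and Cohen--Macaulay, the tangent cone is nowhere reduced.

This singularity is still covered by~\ref{five}.
Indeed, $\sT_{W,0}$ is minimally generated by the Euler field and the six Hamiltonian vector fields of the coordinate functions.
All seven are invariant under the involution, so they minimally generate $\sT_{X,0}$.
\end{exm}

\begin{exm} \label{charp}
Let $k$ be an algebraically closed field of characteristic $p > 2$, and let $R$ be the local ring at the origin of the isolated double point $\{ xy + w^2 = z^p \} \subset \mathbb A^4_k$.
The module of derivations is the kernel of $(y, x, 0, 2w) \colon R^{\oplus 4} \to R$.
Since $x,y,w$ is a regular sequence, the Koszul complex shows that
\[ \operatorname{Der}_k(R) \cong R \oplus \big( R^{\oplus 3} / R \cdot (x,y,w) \big). \]
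This module has four generators and projective dimension one.
The module of K\"ahler differentials is reflexive, also of projective dimension one.
Here the module $M$ from the proof of Theorem~\ref{both} is $R/(x,y,w)$, and its length $p$ is zero in $k$.
\end{exm}

\end{document}
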